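# Verstraëte's conjecture on consecutive even cycle lengths holds for every $t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for every $t\ge1$, that an $n$-vertex graph without $t$ consecutive even cycle lengths has at most $(2t+1)(n-1)/2$ edges. Equality holds exactly for connected graphs whose blocks are all $K_{2t+1}$. This settles a conjecture of Verstraëte that was known for $t\le2$ and for sufficiently large $t$. The proof is elementary. It rests on a sharp edge condition for paths between two prescribed vertices whose lengths form a progression with difference two.

## 1. Introduction

Erdős and Gallai [3] proved that an $n$-vertex graph with more than $(2t+1)(n-1)/2$ edges has a cycle of length at least $2t+2$. Verstraëte [13, Conjecture X] conjectured that such a graph has $t$ consecutive even cycle lengths. The best previous results are as follows.

- The case $t=1$ is classical. Gao, Li, Ma and Xie [7] proved the case $t=2$; see also [9].
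- For general $t$, Verstraëte [13] showed that $3tn$ edges suffice. Lin [10] lowered this to $2t(n-t-\frac12)$ for $n\ge2t+2$, and proved the conjecture for $2t+2\le n\le 4t+1$.
- Chen, Liu, Wang, Wei and Yang [1] proved the conjecture for all sufficiently large $t$, using sublinear expanders and the regularity lemma.

We prove the whole conjecture.

**Theorem 1.** *Let $t\ge1$. If an $n$-vertex graph $G$ does not have $t$ consecutive even cycle lengths, then $e(G)\le(2t+1)(n-1)/2$. Equality holds if and only if $G$ is connected and every block of $G$ is $K_{2t+1}$.*

For 2-connected graphs the same number of edges gives more.

**Theorem 2.** *Let $t\ge1$, and let $G\ne K_{2t+1}$ be a 2-connected $n$-vertex graph with $e(G)\ge(2t+1)(n-1)/2$. Then $G$ has $t$ consecutive even cycle lengths. If $G$ is not bipartite, it also has $t$ consecutive odd cycle lengths. If $G$ contains a triangle, it has $2t$ consecutive cycle lengths.*

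Ma [12] obtained the statement on odd lengths from average degree $Ct$, for an absolute constant $C$. Both theorems follow from a result on paths.

**Theorem 3.** *Let $k\ge1$. Let $x,y$ be non-adjacent vertices of an $n$-vertex graph $G$ such that $G+xy$ is 2-connected. If $e(G)>(k+\frac12)(n-2)$, then $G$ has $k$ paths from $x$ to $y$, all with the same last edge, whose lengths form an arithmetic progression with difference two.*

The bound is sharp for every $k\ge2$. Join $x$ and $y$ to all vertices of a disjoint union of copies of $K_{2k-2}$. This graph has $(k+\frac12)(n-2)$ edges, and its $x$–$y$ paths have lengths between $2$ and $2k-1$.

Theorem 1 with $t=m/2$ also answers the question of Gao, Li, Ma and Xie on cycles of length $2 \pmod m$ for every even $m$. The answer was known for $m\le4$ [7] and for large even $m$ [1].

**Corollary 4.** *For every even $m\ge2$, an $n$-vertex graph with no cycle of length $2\pmod m$ has at most $(m+1)(n-1)/2$ edges. Equality holds exactly for connected graphs whose blocks are all $K_{m+1}$.*

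For large $t$, the authors of [1] also prove a refinement with $t+1$ lengths, in which an edge counts as a cycle of length two. We do not extend that refinement. It is false for $t=1$, by the constructions in [8].

**Method.** Induction on graphs with two roots, using a 4-cycle at a root or contracting the root's neighbourhood, comes from the work on minimum degree in [5, 6, 11]. A degree version of the case $k=2$ of Theorem 3, without the last-edge condition, is in [7]. Fan [4] proved an average-degree theorem for a single long path between two roots.

Here we count edges globally. Lowering $k$ by one allows us to discard about $n$ edges. In a minimal counterexample, this forces the 4-cycles at $x$ to consist of vertices of large degree. We then either count too many edges or construct the paths directly. The common last edge lets us control parity when the paths are closed into cycles.

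## 2. Preliminaries

Graphs are finite and simple, and components are identified with their vertex sets. We write $d_X(v)=|N(v)\cap X|$. For a vertex set $D$:

- $N(D)$ is the set of vertices outside $D$ with a neighbour in $D$;
- $e(D)$ is the number of edges inside $D$;
- $\rho(D)$ is the number of edges with at least one end in $D$.

A path goes *through* $D$ if its interior is non-empty and contained in $D$.

A *$j$-family from $u$ to $v$* is a set of $j$ paths from $u$ to $v$ with lengths $\ell,\ell+2,\dots,\ell+2j-2$ for some $\ell$. It is *anchored* if all its paths have the same last edge.

Suppose that the paths of an $i$-family from $u$ to $v$ meet those of a $j$-family from $v$ to $w$ only in $v$. Concatenation then gives an $(i+j-1)$-family from $u$ to $w$. It is anchored if the second family is.

We use two standard facts about a 2-connected graph $\Gamma$.

**(F1)** If $u\neq v$ and $D$ is a non-empty union of components of $\Gamma-\{u,v\}$, then $\Gamma[D\cup\{u,v\}]+uv$ is 2-connected.

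**(F2)** Let $D$ be a connected vertex set, and partition $N(D)$ into non-empty sets $X,Y$. Form $\Gamma(D;X,Y)$ from $\Gamma[D]$ by adding a vertex $x'$ joined to $N(X)\cap D$ and a vertex $y'$ joined to $N(Y)\cap D$. Then $\Gamma(D;X,Y)+x'y'$ is 2-connected.

In both facts the two roots are clearly not cut-vertices. No $z\in D$ is a cut-vertex either, since every component of $\Gamma[D]-z$ has a neighbour in $N(D)$.

Call a graph $F$ *$j$-dense* if $|F|\ge2$ and
$$e(F)>(j+\tfrac12)(|F|-2)+1 .$$
The right side equals $(j+\frac12)(|F|-1)-(j-\frac12)$. Summing over blocks therefore shows that, for $j\ge1$, every $j$-dense graph has a $j$-dense block. This block is 2-connected, since $K_2$ is not $j$-dense.

**Lemma 5.** *Let $uv$ be an edge of a 2-connected graph $\Gamma$, and let $F\subseteq\Gamma$ be $j$-dense. Assume that Theorem 3 holds with $k=j$ for graphs on at most $|F|$ vertices. Then $\Gamma-uv$ has an anchored $j$-family from $u$ to $v$. If $u\notin V(F)$, its paths can also be chosen to have the same first edge.*

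*Proof.* Passing to a block, assume that $F$ is 2-connected. By Menger's theorem there are disjoint, possibly trivial, paths from $u$ and $v$ to $F$. Choose them to meet $F$ only in their respective ends $u'$ and $v'$. Apply Theorem 3 to $F-u'v'$ with roots $u',v'$, and attach these two paths. ∎

## 3. Proof of Theorem 3

Suppose the theorem is false. Choose a counterexample with $k$ minimum, then $n$ minimum, then $e(G)$ minimum. Clearly $k\ge2$. Lemma 5 is available when $j<k$, and when $j=k$ and $|F|<n$. Put
$$c=k+\tfrac12,\qquad G^+=G+xy,\qquad H=G-x,$$
$$A=N_G(x),\qquad Z=V(H)\setminus A,\qquad R=Z\setminus\{y\},\qquad r=|R|,$$
$$B=\{b\in R: d_A(b)\ge2\}.$$
Neighbourhoods and edge counts refer to $G$ unless stated otherwise. A *square* is a 4-cycle $xaba'$ of $G$ that avoids $y$. In a square, $a,a'\in A$ and $b\in A\cup B$.

To reach a contradiction, it suffices to find a $k$-family from $x$ to some $z\ne y$, together with a $z$–$y$ path that meets its members only in $z$.

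### 3.1 Sparsity and connectivity

By Lemma 5, no subgraph of $G^+$ on fewer than $n$ vertices is $k$-dense. Applying this to $G^+-D$ gives
$$\rho(D)>c|D|\qquad\text{for every non-empty }D\subseteq V(G)\setminus\{x,y\}.\tag{1}$$
In particular, every vertex other than $x,y$ has degree at least $k+1$, and $n\ge k+2$.

**Claim 1.** *$G^+$ is 3-connected.*

*Proof.* Suppose $\{u,v\}$ separates $G^+$. Some component $D$ of $G^+-\{u,v\}$ contains neither $x$ nor $y$. There are two disjoint paths from $\{x,y\}$ to $\{u,v\}$, say from $x$ to $u$ and from $y$ to $v$. They avoid $D$ and the edge $xy$. By (1), (F1) and minimality, there is an anchored $k$-family from $u$ to $v$ through $D$. Attaching the two paths gives a contradiction. ∎

Deleting an edge thus leaves $G^+$ 2-connected, so the minimality of $e(G)$ gives $e(G)\le c(n-2)+1$. Hence
$$e(S)\le c(|S|-2)+1\qquad\text{for every }S\subseteq V(G)\text{ with }|S|\ge2.\tag{2}$$

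### 3.2 Contracting the neighbourhood of $x$

**Claim 2.** *Let $D\subseteq R$ and $z\notin D\cup\{x\}$ satisfy $N(D)\subseteq A\cup\{z\}$. Suppose $H$ has a $z$–$y$ path containing no vertex of $D\cup N(D)$ other than $z$. Then*
$$\rho(D)-\sum_{v\in D}\max\{d_{A\setminus\{z\}}(v)-1,\,0\}\le c|D|.$$

*Proof.* Both sides are additive over the components of $G[D]$, so assume that $D$ is non-empty and connected. If $z\notin N(D)$, replace $z$ by the first vertex of $N(D)$ on a path in $H$ from $y$ to $D$. This preserves the hypotheses and does not decrease the left side. So assume $z\in N(D)$.

The left side is now the number of edges of $G^+(D;N(D)\setminus\{z\},\{z\})$, a graph on fewer than $n$ vertices. If it exceeds $c|D|$, then by (F2) and minimality this graph has an anchored $k$-family from $x'$ to $y'$. In each path, replace $y'$ by $z$, and replace the first edge $x'v$ by a path $xav$ with $a\in N(D)\setminus\{z\}$. Appending the $z$–$y$ path gives a contradiction. ∎

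Apply Claim 2 with $D=R$ and $z=y$. Since $e(G)=|A|+e(A)+d_A(y)+\rho(R)>c(|A|+r)$, we obtain
$$e(A)+d_A(y)+\sum_{b\in B}(d_A(b)-1)>(k-\tfrac12)|A|.\tag{3}$$
If there were no square, then $B=\varnothing$ and $e(A)\le|A|/2$, contrary to (3). So a square $xaba'$ exists.

By Claim 1, $H-b$ has a path from $y$ to $\{a,a'\}$, say ending at $a$ and avoiding $a'$. The paths $xa$ and $xa'ba$ form a 2-family. This is a contradiction if $k=2$, so from now on $k\ge3$.

### 3.3 Higher connectivity

**Claim 3.** *$H$ is 3-connected.*

*Proof.* The graph $H$ is 2-connected and has at least four vertices. Suppose $\{u,v\}$ separates it, and let $D$ be any component of $H-\{u,v\}$ not containing $y$. By Claim 1, $N(D)=\{x,u,v\}$.

Deleting one of $x,u,v$ from $G^+$ leaves a 2-connected graph and removes at most $|D|$ edges meeting $D$. So (1), (F1) and minimality give the following.

$(*)$ From any one of $x,u,v$ to any other there is an anchored $(k-1)$-family through $D$.

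Suppose $y\in\{u,v\}$, say $y=v$. Use $(*)$ from $x$ to $u$ in one component, and from $u$ to $y$ in another. This gives an anchored $(2k-3)$-family, a contradiction since $2k-3\ge k$. So $y$ lies in a component of $H-\{u,v\}$, and that component is adjacent to both $u$ and $v$.

Let $J=G[D\cup\{x,u,v\}]+uv$. By (F1) applied to $G^+-u$, the graph $J+xv-u$ is 2-connected. As $u$ has at least two neighbours in $J$, the graph $J+xv$ is also 2-connected.

If $J$ were $k$-dense, Lemma 5 would give an anchored $k$-family from $x$ to $v$ in $J$. Either all its paths end with $uv$, or none uses $uv$. Thus $G[D\cup\{x,u,v\}]$ would have a $k$-family from $x$ to $u$ or from $x$ to $v$. Such a family extends to $y$ inside the component of $y$, a contradiction. Hence $e(J)-1\le c(|D|+1)$.

Let $\Gamma=H-D$. Then $n=|D|+|\Gamma|+1$ and $e(G)\le(e(J)-1)+e(\Gamma)+(|\Gamma|-3)$. Therefore
$$e(\Gamma)>(c-1)(|\Gamma|-2)+1,$$
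so $\Gamma$ is $(k-1)$-dense. Add a new vertex $x'$ adjacent to $u,v,y$. The resulting graph is 2-connected, because $\Gamma+uv$ is 2-connected by (F1).

Lemma 5 gives an anchored $(k-1)$-family from $x'$ to $y$ that avoids $x'y$ and has a common first edge, say $x'u$. So $\Gamma$ has an anchored $(k-1)$-family from $u$ to $y$. Together with $(*)$, this again gives an anchored $(2k-3)$-family from $x$ to $y$. ∎

### 3.4 Two inequalities for squares

For a square $Q=xaba'$, let $C$ be the component of $G-V(Q)$ containing $y$. Call the other components *side components*. By Claim 3, each of $a,b,a'$ has a neighbour in $C$.

Call $Q$ *good* if, for every side component $D$, the graph $G[D\cup\{a,a'\}]+aa'$ has no $(k-1)$-dense subgraph.

**Claim 4.** *Some square has no side component, and is therefore good. If $k\ge4$, every square is good.*

*Proof.* Choose $Q$ with $|C|$ maximum, and suppose that $D$ is a side component. No square inside $V(Q)\cup D$ meets $D$. Indeed, such a square would miss one of $a,b,a'$ and so leave a larger component containing $y$.

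Consequently each vertex of $D$ has at most one neighbour in $A$, and no vertex of $D\cap A$ is adjacent to $b$. If $D\subseteq A$, its vertices would have degree at most two. So $D_0=D\setminus A$ is non-empty. Claim 2, applied to $D_0$ with $z=b$ and a path to $y$ inside $C\cup\{b\}$, gives $\rho(D_0)\le c|D_0|$. This contradicts (1).

Now let $k\ge4$, and suppose a side component $D$ shows that a square $Q$ is not good. By (F1) applied to $H-b$, and by Lemma 5, there is a $(k-1)$-family from $a$ to $a'$ through $D$.

Let $\Gamma=H-a-D$. It is 2-connected by (F1) applied to $H-a$, since $a'b$ is an edge. At most $2(|\Gamma|-3)+1$ edges join $\{x,a\}$ to $V(\Gamma)\setminus\{a',b\}$. Hence
$$e(G)\le e(D\cup V(Q))+(e(\Gamma)-1)+2(|\Gamma|-3)+1 .$$
By (2), the first term is at most $c(|D|+2)+1$. As $n=|D|+|\Gamma|+2$, it follows that
$$e(\Gamma)>(c-2)(|\Gamma|-2)+1.$$
Lemma 5, applied to $\Gamma+a'y$, gives an anchored $(k-2)$-family from $a'$ to $y$ in $\Gamma$. With the edge $xa$ and the family through $D$, we obtain an anchored $(2k-4)$-family from $x$ to $y$. Since $2k-4\ge k$, this is a contradiction. ∎

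Define
$$h(v)=|Z\setminus N(v)|,\qquad m(v)=d_{A\cup B\cup\{y\}}(v).$$
Note that $h(v)\ge1$ for $v\in Z$.

**Claim 5.** *Every good square $xaba'$ satisfies*
$$d_H(a)\ge2k-1+h(b),\tag{4}$$
$$d_H(b)\ge3k-1+r-m(a).\tag{5}$$

*Proof.* Form $G_C$ from $G[C]$ by adding a vertex $x'$ joined to $y$ and to every vertex of $C$ adjacent to $a$ or $a'$. We first show that $G_C$ has no $(k-1)$-dense subgraph.

This is trivial if $|C|=1$. Otherwise $G_C$ is 2-connected, because $H-b$ is. A $(k-1)$-dense subgraph would give an anchored $(k-1)$-family from $x'$ to $y$ avoiding $x'y$. Each of its paths corresponds to a path that starts at $a$ or $a'$ and then stays in $C$. Both $a$ and $a'$ can be reached from $x$ inside the square by paths of lengths $1$ and $3$. This gives an anchored $k$-family, a contradiction.

*Proof of (5).* We have just shown that $e(G_C)-1\le(c-1)(|C|-1)$. By goodness, at most $(c-1)|D|$ edges of $H-b$ meet a side component $D$. These bounds sum to $(c-1)(n-5)$. The edges of $H-b$ not yet counted are:

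- those of $aa'$, $ay$ and $a'y$ that are present;
- one edge for each common neighbour of $a$ and $a'$ in $C\setminus\{y\}$.

Charge $aa'$ to $a'$, charge $ay$ to $y$, charge $a'y$ to $b$, and charge each remaining edge to its common neighbour. The charged vertices are distinct neighbours of $a$ in $A\cup B\cup\{y\}$. Thus
$$e(G)-|A|-d_H(b)=e(H-b)\le(c-1)(n-5)+m(a).$$
Using $e(G)>c(n-2)$ and $n=|A|+r+2$, we get $d_H(b)>3c-3+r-m(a)$. This gives (5).

*Proof of (4).* The graph $H-\{a,b\}$ has no $(k-1)$-dense subgraph. Otherwise it has a 2-connected one, which lies in $G[D\cup\{a'\}]$ for a single component $D$ of $G-\{x,a,b,a'\}$. Goodness excludes a side component. The case $D=C$ is excluded because $G[C\cup\{a'\}]$ is isomorphic to a subgraph of $G_C$.

Form $G_1$ from $H-\{a,b\}$ by adding a vertex $x'$ joined to $y$ and to $(A\cap N(b))\setminus\{a\}$. Since $H-\{a,b\}$ is connected, all edges at $x'$ lie in one block.

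Suppose $G_1$ is $(k-1)$-dense. A $(k-1)$-dense block must contain $x'$, and hence the edge $x'y$. Lemma 5 gives an anchored $(k-1)$-family from $x'$ to $y$ avoiding $x'y$. Each of its paths $x'v\cdots y$ yields the two paths $xv\cdots y$ and $xabv\cdots y$ in $G$. These give an anchored $k$-family, a contradiction. Therefore
$$e(G)-|A|-d_H(a)-d_Z(b)=e(G_1)-1\le(c-1)(n-4).$$
Using $n=|A|+|Z|+1$, we get $d_H(a)>2k-2+h(b)$. This gives (4). ∎

### 3.5 The case $k=3$

Take a square $xaba'$ with no side component, and put
$$X=N(a)\cap C\cap(A\cup N(b)).$$
By (4), $a$ has at least five neighbours in $V(H)\cap(A\cup N(b))$. Only $b$ and $a'$ among them can lie outside $C$, so $|X|\ge3$. Put
$$J=\begin{cases}X\cap A&\text{if }|X\cap A|\ge2,\\ N(a)\cap C&\text{otherwise.}\end{cases}$$
Define $X'$ and $J'$ in the same way for $a'$. Each $u'\in X'$ gives a path $L(u')$ of length three from $x$ to $b$, namely $xu'a'b$ or $xa'u'b$.

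Let $P$ be a shortest path in $G[C]$ from $y$ to $J\cup J'$, and let $z$ be its end. By symmetry assume $z\in J$. No other vertex of $J\cup J'$ lies on $P$.

Suppose $|X\cap A|\ge2$. Choose $u\in J\setminus\{z\}$ and $u'\in(X'\cap J')\setminus\{z\}$. The paths
$$xz,\qquad xuaz,\qquad L(u')\cup baz$$
have lengths $1,3,5$, and all extend along $P$ to $y$.

Suppose instead that $|X\cap A|\le1$. Choose $u\in X\setminus(A\cup\{z\})$, so that $u$ is adjacent to $b$. Then choose $u'\in(X'\cap J')\setminus\{z,u\}$. This is possible because $X'\cap J'$ is either a subset of $A$ of size at least two, or is all of $X'$. The paths
$$xa,\qquad xa'ba,\qquad L(u')\cup bua$$
have lengths $1,3,5$, and all extend along $az$ and $P$ to $y$.

Both cases give a contradiction.

### 3.6 The case $k\ge4$

Now (4) and (5) hold for every square. Let $A^+$ be the set of vertices of $A$ that lie on a square. Call a component of $G[A]$ *large* if it has at least three vertices. The set $A^+$ contains every large component, and also every vertex of $A$ with a neighbour in $B$.

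Let $uv$ be an edge of a large component, labelled so that $d_A(u)\le d_A(v)$. Then $d_A(v)\ge2$, so (4) applies with $a=u$ and $b=v$. It gives the symmetric inequality
$$d_Z(u)+d_Z(v)-|Z|\ge2k-1-\min\{d_A(u),d_A(v)\}.\tag{6}$$
The left side is a lower bound for the number of common neighbours of $u$ and $v$ in $Z$.

For $v\in A^+$ put
$$\theta(v)=d_{A^+\cup Z}(v)-(2k-1).$$
Then $\theta(v)\ge0$. In a large component this follows from (6). Otherwise $d_A(v)\le1$ and $v$ has a neighbour $b\in B$, so it follows from (4) and $h(b)\ge1$.

For any $W\subseteq B$, counting edges gives
$$2|A^+|+\sum_{v\in A^+\cup W}d_{A^+\cup Z}(v)\le e(\{x\}\cup A^+\cup W)+e(\{x\}\cup A^+\cup Z).$$
By (2), the right side is at most $c(|A^+|+|W|-1)+c(|A^+|+r)+2$. Hence
$$\sum_{v\in A^+}\theta(v)+\sum_{b\in W}d_H(b)\le c(|W|+r-1)+2.\tag{7}$$

**Case 1: some large component $K$ has minimum degree $p\le k-2$.**

Choose $a\in K$ with $d_A(a)=p$. Put
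$$W=N(a)\cap B,\qquad w=|W|,\qquad p'=d_{A\cup\{y\}}(a)\in\{p,p+1\}.$$
Then $m(a)=p'+w$, and (6) gives $w\ge2k-1-p'$.

Every neighbour of $a$ in $K\cup W$ has at least two neighbours in $A$. By (5), each has degree at least $3k-1-p'+r-w$ in $H$. Also $\theta(a)\ge p'+w-2k+1$. So the left side of (7) is at least
$$(p'+w-2k+1)+p(k-p'+r-w)+w(3k-1-p'+r-w).$$
Rearranging (7) now gives
$$(p+w-c)(r-w)+w(k-1-p')+p(k-p')+p'\le c .$$
All four terms on the left are non-negative, since $p+w\ge2k-2>c$ and $p'\le k-1$.

If $p'\le k-2$, the second term is at least $w\ge k+1>c$. If $p'=k-1$, then $p=k-2$, and the last two terms sum to $2k-3>c$. Both are contradictions.

**Case 2: some large component $K$ has minimum degree at least $k-1$.**

Let $P$ be a shortest path in $H$ from $y$ to $K$, ending at $a_1$. At most one vertex of $V(P)\cap Z$ has a neighbour in $K$. Let $a_1a_2\cdots a_s$ be a longest path in $G[K]$ starting at $a_1$. Then $s\ge k$.

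The paths $xa_ia_{i-1}\cdots a_1$ have lengths $1,\dots,s$, and all extend along $P$ to $y$. So we may assume $s\le2k-2$.

There are at least $k-1$ indices $i$ with $a_ia_s\in E(G)$. For each of them, the Pósa rotation $a_1\cdots a_ia_sa_{s-1}\cdots a_{i+1}$ is also a longest path from $a_1$. Hence $d_A(a_{i+1})\le s-1$. By (6), $a_i$ and $a_{i+1}$ have at least $2k-1-s$ common neighbours in $Z\setminus V(P)$.

Since $2k-1-s\le k-1$, we can greedily choose distinct such common neighbours for $2k-1-s$ of these edges $a_ia_{i+1}$. Insert them one at a time into $xa_s\cdots a_1$. We obtain $x$–$a_1$ paths of every length up to $2k-1$, all meeting $P$ only in $a_1$. This is a contradiction.

**Case 3: there is no large component.**

Here $d_A(a)\le1$ for all $a\in A$. Put $q=|B|$. By (5), every $b\in B$ satisfies
$$d_H(b)\ge3k-3+r-q\ge2c+r-q.$$
Taking $W=B$ in (7) gives $(q-c)(r-q)\le2-c<0$. As $r\ge q$, we conclude that $q\le k$.

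By (3) and $e(A)\le|A|/2$, some vertex of $A$ has at least $k$ neighbours in $B\cup\{y\}$. Thus $q\in\{k-1,k\}$, and if $q=k-1$ then $y$ has a neighbour in $A^+$.

Let $P$ be a shortest path in $H$ from $y$ to $A^+\cup B$. If $q=k-1$, choose it to be an edge ending in $A^+$. At most one vertex of $V(P)\setminus(A^+\cup B)$ has a neighbour in $B$.

Let $b,b'\in B$ be distinct. Choose distinct $a\in A\cap N(b)$ and $a'\in A\cap N(b')$. The common neighbours of $a,a'$ in $Z$ lie in $B\cup\{y\}$, so $d_H(a)+d_H(a')\le|Z|+q+3$. By (4),
$$h(b)+h(b')\le|Z|+q+5-4k .$$
So $b$ and $b'$ have at least $4k-5-q$ common neighbours in $Z$. At most $q-2$ of these are in $B$, and at most one other is on $P$. This leaves at least $2k-4\ge k-1$ common neighbours in $Z\setminus(B\cup V(P))$.

Consequently, any ordering $b_1,\dots,b_q$ of $B$ extends greedily to a path
$$b_1u_1b_2u_2\cdots u_{q-1}b_q\qquad\text{with all }u_i\in Z\setminus(B\cup V(P)).$$

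Suppose $P$ ends at $a_0\in A^+$. Take $b_1$ adjacent to $a_0$, and choose $a_i\in(A\cap N(b_i))\setminus\{a_0\}$. The edge $xa_0$ and the paths $xa_ib_iu_{i-1}\cdots b_1a_0$ for $1\le i\le k-1$ have lengths $1,3,\dots,2k-1$.

Suppose instead that $P$ ends in $B$. Then $q=k$. Take $b_1$ to be the end of $P$, and choose $a_i\in A\cap N(b_i)$. The paths $xa_ib_iu_{i-1}\cdots b_1$ for $1\le i\le k$ have lengths $2,4,\dots,2k$.

In either case the $k$-family meets $P$ only in the end of $P$. This final contradiction proves Theorem 3. ∎

## 4. From paths to cycles

### Proof of Theorem 2

Put $c=t+\frac12$. By (F2) and the common last edge in Theorem 3, we have the following.

$(\dagger)$ Let $D$ be a connected vertex set with $|N(D)|\ge2$, and let $x\in N(D)$. If $G(D;\{x\},N(D)\setminus\{x\})$ has more than $c|D|$ edges, then there is a $t$-family through $D$ from $x$ to a single vertex of $N(D)\setminus\{x\}$.

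**Bipartite graphs.** For any edge $xy$, we have $e(G-xy)\ge c(n-1)-1>c(n-2)$. Theorem 3 gives a $t$-family from $x$ to $y$ in $G-xy$. Adding $xy$ gives $t$ consecutive even cycle lengths.

**Graphs with a triangle.** It suffices to find $2t$ consecutive cycle lengths, so suppose there are none. Let $xuv$ be any triangle, and let $D$ be a component of $G-\{x,u,v\}$.

A $t$-family through $D$ between two vertices of the triangle can be closed by paths of lengths one and two. That would give $2t$ consecutive lengths. Apply $(\dagger)$ with root $x$ if $x\in N(D)$, and with root $u$ otherwise. It follows that
$$\rho(D)-|N(u)\cap N(v)\cap D|\le c|D|.$$
Let $\lambda=|N(u)\cap N(v)|$. Summing over $D$ gives $e(G)-3-(\lambda-1)\le c(n-3)$, so $\lambda\ge2t-1$.

Thus every edge that lies in a triangle lies in at least $2t-1$ triangles. The component $L$ of $G[N(u)]$ containing $xv$ therefore has minimum degree at least $2t-1$.

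A connected graph with $s$ vertices and minimum degree $\delta$ has a path on $\min\{s,2\delta+1\}$ vertices [2]. If $|L|\ge2t+1$, then $L$ has a path on $2t+1$ vertices. Together with $u$, it gives cycles of lengths $3,\dots,2t+2$, a contradiction.

Hence $L$ induces $K_{2t}$, and $G$ contains $K_{2t+1}$. Since $G$ is 2-connected and $G\ne K_{2t+1}$, some path of length at least two joins two vertices of this clique and has its interior outside it. Inside the clique, its ends are joined by paths of all lengths $1,\dots,2t$. This again gives $2t$ consecutive cycle lengths.

**Triangle-free non-bipartite graphs.** Let $O=v_0v_1\cdots v_{\ell-1}$ be a shortest odd cycle, with indices modulo $\ell$. It is induced, and $\ell\ge5$. By its minimality, a vertex outside $O$ has at most two neighbours on $O$. If it has two, they are $v_{i-1}$ and $v_{i+1}$ for some $i$.

Since
$$e(G)-\ell\ge c(n-\ell)+(c-1)\ell-c>c(n-\ell),$$
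some component $D$ of $G-V(O)$ has $\rho(D)>c|D|$. If there is a $t$-family through $D$ between two distinct vertices of $O$, we are done: the two arcs of $O$ close it into $t$ consecutive lengths of each parity.

By $(\dagger)$, we may therefore assume that for every $x\in N(D)$, some vertex of $D$ has two neighbours in $V(O)\setminus\{x\}$. After relabelling, the set
$$T=D\cap N(v_{-1})\cap N(v_1)$$
is non-empty. Put $Y=\{v_2,\dots,v_{\ell-2}\}$. Every vertex of $D$ with two neighbours on $O$ lies in $T\cup N(Y)$. Taking $x=v_1$ above shows that $D\cap N(Y)\ne\varnothing$.

Add to $G[D]$ two adjacent vertices $x',y'$, with $x'$ joined to $T$ and $y'$ joined to $D\cap N(Y)$. Let $M$ be the block containing $x'y'$. As $D$ is connected, $M$ is 2-connected and contains all edges at $x'$ and $y'$.

Put $D_0=V(M)\cap D$, and let $D_1,\dots,D_s$ be the components of $G[D\setminus D_0]$. For $i\ge1$, the set $D_i$ has exactly one neighbour $z_i$ in $D_0$. It also has a neighbour on $O$, by 2-connectivity. Each of its vertices has at most one neighbour on $O$.

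Suppose $\rho(D_i)>c|D_i|$ for some $i\ge1$. By $(\dagger)$, there is a $t$-family through $D_i$ from $z_i$ to a single vertex $v_j$. Extend it from $z_i$ to $T$ inside the connected graph $G[D\setminus D_i]$, and then to a vertex of $\{v_{-1},v_1\}\setminus\{v_j\}$. This gives a $t$-family through $D$ between two vertices of $O$, and we are done.

Otherwise more than $c|D_0|$ edges lie inside $D_0$ or join $D_0$ to $O$. A vertex of $D_0$ with two neighbours on $O$ is adjacent to $x'$ or $y'$. Hence
$$e(M-x'y')>(c-1)|D_0|.$$
Apply Theorem 3 with $k=t-1$, or take any single path if $t=1$. We obtain $\max\{t-1,1\}$ paths in $G[D]$ whose lengths form a progression with difference two. They start in $T$, and all end at one vertex $z$, which is adjacent to some $v_j$ with $2\le j\le\ell-2$.

A path starting at $u\in T$ can be closed by either of
$$uv_1v_2\cdots v_jz\qquad\text{and}\qquad uv_{-1}v_0v_1\cdots v_jz.$$
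These have lengths $j+1$ and $j+3$. Going round $O$ in the other direction gives closing paths of lengths $\ell-j+1$ and $\ell-j+3$. Each pair yields at least $t$ cycle lengths in progression with difference two. The two pairs have opposite parities, because $\ell$ is odd. ∎

### Proof of Theorem 1

Let $G$ have no $t$ consecutive even cycle lengths. By Theorem 2, every block $F$ with at least two vertices satisfies $e(F)\le(t+\frac12)(|F|-1)$, with equality only if $F=K_{2t+1}$. The sum of $|F|-1$ over all blocks equals $n$ minus the number of components of $G$. This gives the bound and the necessity of the equality condition.

Conversely, a connected graph whose blocks are all $K_{2t+1}$ has exactly $(2t+1)(n-1)/2$ edges, and it has only $t-1$ distinct even cycle lengths. ∎

### Proof of Corollary 4

Any $m/2$ consecutive even integers include one congruent to $2$ modulo $m$. So Theorem 1 applies with $t=m/2$. A graph whose blocks are all $K_{m+1}$ has cycle lengths only between $3$ and $m+1$, and none of these is congruent to $2$ modulo $m$. ∎

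## References

1. Y. Chen, H. Liu, X. Wang, X. Wei and F. Yang, The Erdős–Gallai bound for consecutive even cycle lengths, arXiv:2608.27404 (2026).
2. G. A. Dirac, Some theorems on abstract graphs, *Proc. London Math. Soc.* (3) 2 (1952), 69–81.
3. P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959), 337–356.
4. G. Fan, Long cycles and the codiameter of a graph, I, *J. Combin. Theory Ser. B* 49 (1990), 151–180.
5. G. Fan, Distribution of cycle lengths in graphs, *J. Combin. Theory Ser. B* 84 (2002), 187–202.
6. J. Gao, Q. Huo, C.-H. Liu and J. Ma, A unified proof of conjectures on cycle lengths in graphs, *Int. Math. Res. Not.* (2022), 7615–7653.
7. J. Gao, B. Li, J. Ma and T. Xie, On two cycles of consecutive even lengths, *J. Graph Theory* 106 (2024), 225–238.
8. E. Győri, B. Li, N. Salia, C. Tompkins, K. Varga and M. Zhu, On graphs without cycles of length 0 modulo 4, *J. Combin. Theory Ser. B* 176 (2026), 7–29.
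9. B. Li, Y. Pan and L. Shi, A note on two cycles of consecutive even lengths in graphs, *Discrete Math.* 349 (2026), 114820.
10. J. Lin, Size conditions for admissible or consecutive even cycles in graphs, arXiv:2603.27975 (2026).
11. C.-H. Liu and J. Ma, Cycle lengths and minimum degree of graphs, *J. Combin. Theory Ser. B* 128 (2018), 66–95.
12. J. Ma, Cycles with consecutive odd lengths, *European J. Combin.* 52 (2016), 74–78.
13. J. Verstraëte, Extremal problems for cycles in graphs, in *Recent Trends in Combinatorics*, Springer, 2016, 83–116.
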